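# Doubly exponential accuracy of local entropy maximization in the binary perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy-driven Monte Carlo (EdMC) attacks a Constraint Satisfaction Problem (CSP) by maximizing the number of solutions around an unconstrained reference configuration. For the binary perceptron, a replica computation predicted that the error rate of the optimal reference vanishes exponentially as the radius of the neighborhood shrinks. We prove that the decay is doubly exponential: at every density below capacity, the error rate at small relative radius $p$ is at most $\exp(-e^{c/p})$. We also prove that the error rate stays positive in the thermodynamic limit. Hence, contrary to the replica prediction, requiring the reference to be a solution strictly lowers the local entropy. The conjecture that the optimal references are sub-exponentially many follows as well. No Ansatz on replica symmetry breaking is used. Finally, we show that zero-temperature EdMC with exact local entropy and geometric scoping solves every satisfiable Boolean CSP in $(1+o(1))N\log N$ attempted flips.

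## I. Introduction

Local search for a Constraint Satisfaction Problem (CSP) is usually guided by the number of violated constraints. In random problems this energy has many local minima, and it says little about where the accessible solutions lie. The binary perceptron is the standard example. Its typical solutions are isolated [3], and yet efficient algorithms solve it over a wide range of densities.

Baldassi, Ingrosso, Lucibello, Saglietti and Zecchina attributed this to rare dense regions of solutions [2]. They proposed to search for these regions by maximizing a *local entropy*, which counts the solutions near a reference configuration [1]. The reference is not required to satisfy any constraint. The proposal therefore rests on one question: how close is an optimal reference to being a solution?

The one-step replica-symmetry-broken (1-RSB) computation of [1] made three predictions.

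1. The error rate of the optimal reference decays exponentially as the radius goes to zero.
2. The optimal local entropy does not change if the reference is constrained to be a solution. This suggested that the reference lies within distance $o(N)$ of a solution.
3. The entropy of the optimal references, called the external entropy, should be zero. The computation gave a negative value, which shows that the Ansatz is not exact.

Much has been learned about dense regions since then. Their relation to solutions of large margin was developed with replicas in [4], and for the symmetric perceptron in [5]. Abbe, Li and Sly constructed wide connected clusters rigorously [6]. Thresholds for Lipschitz algorithms have been characterized [7], and polynomial-time search now reaches density $0.7624$ [8]. These works study specially constructed solutions and do not describe the maximizers of the local entropy. The closest later work is that of Stojnic [9], who evaluated the unconstrained local entropy numerically through lifted random duality, and who regarded the optimal reference as very likely to be a solution. To our knowledge, none of the three predictions has been settled.

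Here we settle all three at small radius, for every density below capacity. The first can be strengthened by a full exponential, the second is false, and the third is true. We also give convergence guarantees for Entropy-driven Monte Carlo (EdMC) on arbitrary CSPs.

Section I.A defines the measure and states the main theorem. Section II treats EdMC, and Sec. III discusses the results. Appendix A establishes dense regions and reduces the problem to soft Gaussian constraints. Appendix B contains the cavity analysis.

### A. Local entropy and its optimal reference configurations

#### 1. The large deviations measure

Let $\mathcal S\subseteq\{-1,+1\}^N$ be the solution set of a CSP, and let $H(z)$ be the number of constraints violated by $z$. The local free entropy of [1], at reference $z$ and coupling $\gamma>0$, is
$$F(z,\gamma)=\frac1N\log\sum_{x\in\mathcal S}e^{\gamma x\cdot z}.$$
We use the parameters
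$$\rho=\tanh\gamma,\qquad p=\frac{1-\rho}2,\qquad \sigma^2=1-\rho^2=4p(1-p).$$
Let $\pi_z(x)=e^{\gamma x\cdot z}/(2\cosh\gamma)^N$. This is the law obtained by flipping each spin of $z$ independently with probability $p$. Then
$$F(z,\gamma)=\log(2\cosh\gamma)+\frac1N\log u(z),\qquad u(z)=\pi_z(\mathcal S).$$
Thus $p$ is the relative radius at which solutions are counted. The large deviations measure gives $z$ a weight $u(z)^y$, and it concentrates on the optimal references as $y\to\infty$. We write
$$\Delta(z)=\max_{z'}F(z',\gamma)-F(z,\gamma).$$

One identity is used throughout. Let $\omega_z$ be $\pi_z$ conditioned on $\mathcal S$, and put
$$v=x-\rho z,\qquad m=\omega_z[x],\qquad b=\omega_z[v]=m-\rho z.$$
If $z^i$ denotes $z$ with spin $i$ flipped, then
$$\frac{u(z^i)}{u(z)}=\omega_z[e^{-2\gamma x_iz_i}]=\cosh2\gamma-z_im_i\sinh2\gamma=1-z_ib_i\sinh2\gamma. \tag{1}$$
So at a local maximum, $z_ib_i\ge0$ for every $i$. The identity remains valid if the indicator of $\mathcal S$ is replaced by any non-negative weight.

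#### 2. The two model problems

In the binary perceptron there are $M=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$ with independent entries. We allow uniform $\pm1$ entries, as in [1], or standard Gaussian entries. The margins of $x$ are $s_\mu(x)=\xi^\mu\cdot x/\sqrt N$, and $x$ is a solution if all of them are non-negative. We write "w.h.p." for "with probability tending to one as $N\to\infty$".

Let $\alpha_c$ be the supremum of the densities at which the Gaussian problem has a solution w.h.p. The first moment gives $\alpha_c\le1$. For the Krauth–Mézard value $\alpha_c\approx0.833$ and its proof, see [10]; we do not use this value. Let $\kappa_*(\alpha)$ be the supremum of those $\kappa$ for which, at some density larger than $\alpha$, the Gaussian problem has w.h.p. a configuration with all margins at least $\kappa$. Lemma 1 shows that $\kappa_*(\alpha)>0$ whenever $\alpha<\alpha_c$.

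The second problem is $K$-SAT. We use only the fact that each constraint involves at most $K$ variables.

#### 3. Optimal references in the binary perceptron

**Theorem 1.** *Let $0<\alpha<\alpha_c$ and $0<\kappa<\kappa_*(\alpha)$. There are constants $C,p_0>0$ with the following property. Fix $p\in(0,p_0)$ and set*
$$\delta_+=\exp\big(-e^{\kappa^2/(16p)}\big),\qquad \delta_-=\exp\big(-\exp(e^{C/p})\big).$$
*For $\pm1$ or Gaussian patterns, the following hold w.h.p.*

1. *Simultaneously for all $z\in\{-1,+1\}^N$,*
$$\delta_--e^{C/p}\Delta(z)\ \le\ \frac{H(z)}M\ \le\ \delta_++e^{C/p}\Delta(z).$$
*In particular, every optimal reference has an error rate between $\delta_-$ and $\delta_+$.*
2. *The constrained optimum is strictly below the unconstrained one:*
$$\max_{z\in\mathcal S}F(z,\gamma)\le\max_zF(z,\gamma)-e^{-C/p}\delta_-.$$
*Every optimal reference is at Hamming distance at least $e^{-C/p}\delta_-N/(2\gamma)$ from $\mathcal S$.*
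3. *For any given sequence $\Delta_N\to0$, the number of $z$ with $\Delta(z)\le\Delta_N$ is $e^{o(N)}$.*

Part 2 follows from part 1, because $H$ vanishes on $\mathcal S$ and one flip changes $F$ by at most $2\gamma/N$.

The computation in [1] fixes the overlap $S=x\cdot z/N$ instead of $\gamma$. Let $S$ be the overlap that contributes most to $u$ at an optimal reference. There are only $N+1$ overlaps, so any maximizer of the number of solutions at overlap $S$ has $\Delta\le N^{-1}\log(N+1)$. The conclusions therefore apply to the fixed-overlap problem at the overlaps selected by $\gamma$.

We sketch the mechanism before proving it. Let $\chi$ be the susceptibility of $x$ to a weak random field, when the reference is free to readjust. At a cost $t$ in $\log u$, the system can gain a margin of order $\sqrt{t\chi}$ on a new pattern, except with probability about $e^{-t\chi/2}$. The error rate is thus exponentially small in a susceptibility.

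The second exponential comes from the size of $\chi$. The Hebb vector $\sum_\mu\xi^\mu$ acts as a random field that is already present in the model. It has an overlap of order one with $x$, but only an overlap $e^{-c/p}$ with $v$. Together with the sign condition from Eq. (1), this forces $\chi$ to exceed the susceptibility of $v$ by a factor $e^{c/p}$.

For the lower bound, we construct a direction along which a pattern can be moved to help $x$ while harming $z$.

## II. EdMC results

Zero-temperature EdMC attempts a uniformly chosen spin flip and accepts it if $F$ does not decrease. *Scoping* means increasing $\gamma$ during the run. In [1], $F$ was estimated by Belief Propagation. The measured numbers of steps grew like $N^{1.23}$ and $N^{1.74}$ for the perceptron at two densities, and like $N^{1.15}$ for $4$-SAT. Here we analyze the exact landscape.

**Theorem 2.** *Consider any satisfiable Boolean CSP and any initial reference.*

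1. *Suppose that each constraint involves at most $K\ge2$ variables and that $\gamma>\frac12\log(K-1)$. Then every local maximum of $F$ is a solution. EdMC at this fixed $\gamma$ reaches a solution in $O(N^2)$ expected attempts. For $K\ge3$, the threshold on $\gamma$ cannot be lowered.*
2. *With no restriction on the constraints, let each spin attempt flips at rate one, and let $\gamma(\tau)=\gamma_0e^\tau$ with $\gamma_0>0$. Then $\mathbb E\log u$ is non-decreasing along the run, and*
$$\mathbb P(z_\tau\notin\mathcal S)\le\frac{N\log(1+e^{2\gamma_0})}{2\gamma_0e^\tau-\log N}$$
*whenever the denominator is positive. Hence $(1+o(1))N\log N$ attempts suffice w.h.p., and this is optimal in the worst case.*

*Proof.* Let $d_i=\omega_z(x_i\ne z_i)$ and $r_i=u(z^i)/u(z)$. Equation (1) reads
$$r_i=1+2(d_i-p)\sinh2\gamma.$$
If $z$ violates a constraint, every solution differs from $z$ on one of its variables. So $d_i\ge1/K$ for some $i$. The condition on $\gamma$ is equivalent to $p<1/K$, and therefore flipping $i$ raises $\log u$ by at least a constant $c(K,\gamma)>0$. Since $p^N\le u\le1$, there can be only $O(N)$ such flips. Each attempt from a non-solution selects one with probability at least $1/N$.

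For sharpness, take the formula stating that exactly one of $K$ variables is true. The all-false assignment has $d_i=1/K$, so it is a local maximum when $p\ge1/K$.

For part 2, note that $\partial_\gamma\log u=\sum_iz_ib_i$. By Eq. (1), the drift of $\log u$ is
$$\sum_i\Big[(\log r_i)_++\frac{\gamma(1-r_i)}{\sinh2\gamma}\Big].$$
Terms with $r_i\le1$ are non-negative. For $1<r_i\le e^{2\gamma}$, concavity gives
$$\log r_i\ge\frac{2\gamma(r_i-1)}{e^{2\gamma}-1}\ge\frac{\gamma(r_i-1)}{\sinh2\gamma},$$
so these terms are non-negative too. Thus $\mathbb E[-\log u]\le N\log(1+e^{2\gamma_0})$ at all times. A non-solution has $u\le Np\le Ne^{-2\gamma}$, and Markov's inequality gives the stated bound. Finally, if the solution is unique and the start is at distance of order $N$ from it, the coupon collector bound requires $(1-o(1))N\log N$ attempts. ∎

Scoping resembles running the bit-flip noise backward in time, as discrete diffusion samplers do [11]. Here the moves are greedy. Theorem 2 counts evaluations of $F$, which are hard in general, so it does not give a polynomial-time solver.

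## III. Discussion

The two model problems behave differently. For $K$-SAT, a finite coupling makes every local maximum a solution. For the perceptron, even the global maximum violates an extensive number of constraints at any large fixed coupling.

The perceptron error rate is nevertheless extremely small. Since $1/p=1+e^{2\gamma}$, our upper bound is triply exponentially small in $\gamma$. This is consistent with the error-free references observed at moderate $N$ in [1].

Three questions remain open. Our two bounds differ by one exponential, and we expect the doubly exponential form to be the correct one. Our analysis concerns small radius, so it does not address the transition near $\alpha\approx0.77$ reported in [1,9]. Finally, Theorem 2 does not control the error made by estimating $F$ with Belief Propagation.

## Appendix A: Dense regions and soft constraints

Fix $\kappa'$ with $\kappa<\kappa'<\kappa_*(\alpha)$, and set
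$$\varepsilon=e^{-\kappa'^2/(16p)}.$$
The constants $c,C>0$ depend only on $\alpha,\kappa,\kappa'$ and may change from line to line. We take $p$ small, so that $\varepsilon$ is below any fixed power of $p$. Patterns are Gaussian except in Lemma 3. The pattern matrix $\Xi$ satisfies $\|\Xi\|\le3\sqrt N$ w.h.p. and $\mathbb E\|\Xi\|^2\le CN$. We write $|\cdot|$ for the Euclidean norm and $\Phi$ for the standard normal distribution function.

### 1. A positive margin

The rotation in the next proof is also used in [8].

**Lemma 1.** *For a fixed set $A$ containing a positive fraction of the patterns, w.h.p. $\sum_{\mu\in A}|s_\mu(x)|\ge cN$ for all $x$, where $c$ also depends on that fraction. Moreover, $\kappa_*(\alpha)>0$ for $\alpha<\alpha_c$.*

*Proof.* The volume of an $\ell^1$ ball gives $\mathbb P(\sum_A|s_\mu(x)|\le\delta|A|)\le(e\delta)^{|A|}$. A union bound over $x$, with $\delta$ small, proves the first claim.

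Take $\alpha<\alpha'<\alpha''<\alpha_c$ and a solution $x$ at density $\alpha''$. Let $A_1$ be the first $\lfloor\alpha'N\rfloor$ patterns and $A_2$ the rest. Put $h_j=|A_j|^{-1/2}\sum_{A_j}\xi^\mu$. The vectors
$$\xi^\mu+|A_1|^{-1/2}\big((\cos\vartheta-1)h_1+\sin\vartheta\,h_2\big),\qquad\mu\in A_1,$$
are again independent standard Gaussians. W.h.p. $h_2\cdot x\ge cN$ and $|h_1\cdot x|\le2N$. For small fixed $\vartheta>0$, all the new margins of $x$ therefore exceed a positive constant. ∎

### 2. A dense region

We sample around a configuration of large margin and repair the few small margins with reserved coordinates. The repair adapts the multiscale majority idea of [12,6].

**Lemma 2.** *W.h.p., $\max_z\log u(z)\ge-\varepsilon^2N/8$.*

*Proof.* Choose $\kappa'<\kappa_1<\kappa_2<\kappa_*(\alpha)$, and put $\varepsilon_1=e^{-\kappa_1^2/(16p)}$. Reserve disjoint blocks $J_1,\dots,J_k$ of $n_j=\lfloor p^24^{-j}N\rfloor$ coordinates, where $k$ is maximal with $4^k\le\sqrt N$. Let $J_0$ contain the other coordinates.

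For small $p$, w.h.p. we can choose $z$ on $J_0$, using only those columns of $\Xi$, so that
$$N^{-1/2}\sum_{i\in J_0}\xi_i^\mu z_i\ge\kappa_2/\rho\quad\text{for all }\mu.$$
Set $z_i=1$ elsewhere. We construct a law $Q$ for $x$ one block at a time. Let $s^j$ be the vector of partial margins from $J_0,\dots,J_j$. Define levels $\theta_j=(\kappa_2-\kappa_1)2^{-j/2}$ and shortfall vectors $r^j=(\theta_j-s^j)_+$.

On $J_0$, sample from $\pi_z$. Given typical patterns, each $s^0_\mu$ has mean at least $\kappa_2$. Uniformly in $\mu$, its fluctuation is sub-Gaussian and asymptotically normal, with variance at most $4p$. Hence $Q[|r^0|^2]\le\varepsilon_1^2N$. With $Q$-probability at least $3/4$, the bound
$$|r^j|\le2\varepsilon_14^{-j}\sqrt N \tag{A1}$$
therefore holds for $j=0$.

At stage $j\ge1$, let $\hat r=r^{j-1}/|r^{j-1}|$, or any non-negative unit vector if $r^{j-1}=0$. For $i\in J_j$, put $g_i=\sum_\mu\hat r_\mu\xi_i^\mu$. Sample these $x_i$ independently with means $\rho+t\operatorname{sign}g_i$, where $t=16\varepsilon_1/p^2$.

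The components of the new columns orthogonal to $\hat r$ are independent of this choice. So, in joint law with the past,
$$s^j-s^{j-1}=Y\hat r+\sqrt{n_j/N}\,Z,$$
where $Z$ is a fresh standard Gaussian vector and
$$Y=N^{-1/2}\sum_{i\in J_j}g_ix_i-\sqrt{n_j/N}\,\hat r\cdot Z.$$
The scalar $Y$ has mean $tn_j\sqrt{2/(\pi N)}$ and variance $O(n_j/N)$. If (A1) holds at stage $j-1$, Chebyshev's inequality gives $Y\ge|r^{j-1}|$ except with probability $O(4^j/N)$. In that case,
$$r^j_\mu\le\big(\sqrt{n_j/N}\,|Z_\mu|-c2^{-j/2}\big)_+ .$$
The norm of the vector on the right has mean at most
$$\sqrt N\exp(-c2^j/p^2)\le\varepsilon_14^{-j}\sqrt N.$$
Its variance is at most $n_j/N$, by the Gaussian Poincaré inequality. So (A1) propagates except with probability $O(4^j/N)$. These probabilities sum to $o(1)$. At the last stage $2^k\ge N^{1/4}/2$, and a union bound gives $r^k=0$ w.h.p.

It follows that $Q(\mathcal S)\ge1/2$ w.h.p. Each reserved coordinate contributes at most $t^2/\sigma^2$ to the relative entropy $D(Q\|\pi_z)$. The inequality $D(Q\|\pi_z)\ge Q(\mathcal S)\log(1/u(z))-\log2$ now gives
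$$-\log u(z)\le2p^2t^2N/\sigma^2+2\le\varepsilon^2N/8.\qquad∎$$

### 3. Soft constraints and universality

Let $U_n$ be smooth and non-increasing, equal to $0$ on $[0,\infty)$ and to $n$ on $(-\infty,-\sigma/n]$. For $U=U_n$, define
$$u_U(z)=\pi_z\Big[e^{-\sum_\mu U(s_\mu(x))}\Big],\qquad G_y^U(V)=\frac1y\log\sum_z\Big(u_U(z)\,e^{\sum_\mu V(s_\mu(z))}\Big)^y.$$
Write $G_y(V)$ for the same quantity with $u$ in place of $u_U$. At $y=\infty$ these become maxima, and they differ from their values at finite $y$ by at most $N/y$.

The next proof follows the add-one-constraint method of Talagrand, Xu, and Nakajima and Sun [13].

**Lemma 3.** *Let $V$ be smooth with bounded derivatives and $|V|\le\varepsilon^2/16$. Let $8/\varepsilon^2\le y\le\infty$ and $\delta>0$. For all large $n$, and for either pattern law, w.h.p.*
$$\big|G_y(V)-\mathbb E_{\rm Gauss}G_y^{U_n}(V)\big|\le\delta N.$$

*Proof.* It suffices to treat finite $y$. One pattern changes $G_y^U$ by $O(1)$, so its variance is $O(N)$. Its third derivative in one entry of $\Xi$ is $O(N^{-3/2})$. Lindeberg replacement then shows that the two pattern laws give means differing by $O(\sqrt N)$. By Lemma 2, for both laws,
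$$G_y^U(V)\ge-3\varepsilon^2N/16-o(N)\quad\text{w.h.p.} \tag{A2}$$

Truncate all free energies from below at $-\varepsilon^2N/4$, and harden the constraints one at a time. Let $D\ge0$ be the decrease in one step. We show that $\mathbb ED\to0$, uniformly over the steps, as $N\to\infty$ and then $n\to\infty$. Markov's inequality and (A2) then finish the proof.

Remove the pattern being hardened, together with its $V$ term. Let $\langle\cdot\rangle$ denote the remaining measure, in which $z$ is drawn first and then $x$ given $z$. If its free energy is below $-\varepsilon^2N/4-1$, then $D=0$.

Otherwise, summing over at most $2^N$ references shows that all but exponentially small mass lies on $z$ whose inner partition function is at least $e^{-\varepsilon^2N/2}$. For those $z$, the law of $x$ is at most $e^{\varepsilon^2N/2}\pi_z$. Any Hamming ball of radius $pN/2$ has $\pi_z$-mass at most $e^{-pN/8}$. Hence two independent samples of $x$ differ in at least $pN/2$ coordinates, except with exponentially small probability.

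Let $s$ be the margin on the removed pattern, and set
$$\bar q=\langle\mathbf 1_{s(x)\ge0}\rangle,\qquad\bar r=\langle e^{-U(s(x))}\mathbf 1_{s(x)<0}\rangle.$$
We use Sudakov minoration in a form valid for both pattern laws [14]. If $k$ vectors $w_j$ have pairwise distances at least $a$ and entries bounded by $a'$, then
$$\mathbb E\max_j\xi\cdot w_j\ge c\min(a\sqrt{\log k},\,a^2/a').$$
For unit vectors, this maximum also has sub-Gaussian fluctuations with an absolute constant.

Apply these facts to $k\le e^{c_pN}$ independent samples $x/\sqrt N$, where $c_p>0$ is small and depends on $p$. All their margins are negative with probability at most $Ck^{-c_p}$. If $\bar q\le1/(2k)$, they are all negative with conditional probability at least $1/2$. Therefore
$$\mathbb P\big(\bar q\le1/(2k)\big)\le2Ck^{-c_p},$$
and $\min(N,\log(1/\bar q))$ is bounded in $L^2$, uniformly in $n$ and $N$.

Jensen's inequality gives
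$$D\le\min\big\{N,\ 1+\log(1/\bar q),\ e^y\bar r/\bar q^{\,y}\big\}.$$
The central limit theorem gives $\mathbb E\bar r\le e^{-n}+1/n+o(1)$. Thus $D$ tends to zero in probability and is uniformly integrable, as required. ∎

## Appendix B: Details of the cavity analysis for the binary perceptron

### 1. The auxiliary system and its notation

Fix $U=U_n$ and a finite $y$. Split the patterns into two halves $A$ and $B$. Let $H_r^B(z)$ count the patterns in $B$ with $s_\mu(z)<r$. We couple the reference to the regularized count
$$R_r(z)=\min_{z'}\big[H^B_{r+\sigma}(z')+36\sigma^{-2}d_H(z,z')\big],$$
where $d_H$ is the Hamming distance. One flip changes $R_r$ by at most $36/\sigma^2$. Adding a pattern increases it by an amount in $[0,1]$. When $\|\Xi\|\le3\sqrt N$, we have $\sum_\mu(s_\mu(z)-s_\mu(z'))^2\le36\,d_H(z,z')$, and so
$$H_r^B\le R_r\le H^B_{r+\sigma}. \tag{B1}$$

Let $h=|A|^{-1/2}\sum_{\mu\in A}\xi^\mu$ be the Hebb vector of the other half. Let $g^1,g^2$ be independent standard Gaussian vectors. Put $\phi(t)=e^{Tt-T^2/2}$, where $T$ will be chosen in Sec. B.5. Define
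$$X_1=g^1\cdot x,\qquad X_2=g^2\cdot v,\qquad X_3=h\cdot x,$$
$$X_4=\sum_i\phi(h_i)x_i,\qquad X_5=-\sqrt{N/|A|}\sum_{\mu\in A}U'(s_\mu(x)).$$
The auxiliary system is
$$\omega_z(x)=\frac{\pi_z(x)}{\tilde u(z)}\exp\Big(-\sum_\mu U(s_\mu(x))+\sum_{j=1}^5\eta_jX_j\Big),\qquad\nu(z)=e^{-yG}\big(\tilde u(z)e^{\lambda R_r(z)}\big)^y.$$
Here $\tilde u$ and $G$ are defined by normalization, and $\eta_j\in[\eta_0,2\eta_0]$ with $\eta_0=(\log N)^{-2/3}$. The maximum of $|\sum_j\eta_jX_j|$ over $(x,z)$ has expectation $o(N)$. We write $\langle f\rangle=\nu[\omega_z[f]]$, and $m,b$ now refer to this $\omega_z$.

From now on these symbols denote the *cavity system*, in which one pattern $\xi$ of $B$ is omitted from both the constraints and $R_r$. A superscript $+$ denotes the full system with the same $\eta$. Put
$$s(w)=\xi\cdot w/\sqrt N,\qquad q_z=\omega_z[e^{-U(s(x))}].$$
For every set $\mathcal E$ of references,
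$$\nu^+(\mathcal E)\le e^{y|\lambda|}\,\frac{\nu[q_z^y\mathbf 1_{\mathcal E}]}{\nu[q_z^y]}. \tag{B2}$$
Since $q_z\ge e^{-n}$, events of probability $o(1)$ under $\mathbb E\nu$ also have probability $o(1)$ under $\mathbb E\nu^+$.

We assume $|\lambda|\le\lambda_0$ and $y\ge y_0$. Initially we require $\lambda_0\le\varepsilon^2/16$ and $y_0\ge8/\varepsilon^2$. Finitely many further requirements appear below, and all are met by $\lambda_0=1/y_0=e^{-C/p}$ with $C$ large. **The constants $c,C$ do not depend on $n,y,\lambda$ or $T$.** Terms $o(\cdot)$ and $O(\cdot)$ refer to $N\to\infty$ with these parameters fixed. Random $o(1)$ terms tend to zero in probability.

The weak perturbation is the usual device for obtaining self-averaging [15].

**Lemma 4.** *There is a deterministic choice of $\eta$ such that, for large $N$,*
$$\mathbb E\big\langle|X_j-\mathbb E\langle X_j\rangle|\big\rangle\le N^{4/5},\qquad j=1,\dots,5.$$

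*Proof.* Bounded differences in the patterns of $B$, and the Gaussian Poincaré inequality in the other variables, give $\operatorname{Var}G=O(N)$. As a function of $\eta_j$, the free energy is convex, with
$$G'=\langle X_j\rangle,\qquad G''=\nu[\operatorname{Var}_{\omega_z}X_j]+y\operatorname{Var}_\nu(\omega_z[X_j])\ge\langle(X_j-\langle X_j\rangle)^2\rangle.$$
Since $\mathbb E|G'|=O(N)$, the thermal variance averages over $\eta_j$ to $O(N/\eta_0)$. Convexity also gives, for $\zeta=N^{-1/4}$,
$$\mathbb E|G'-\mathbb EG'|\le\mathbb EG'(\eta_j+\zeta)-\mathbb EG'(\eta_j-\zeta)+O(\sqrt N/\zeta).$$
This averages to $O(N^{3/4}/\eta_0)$. Sum over $j$ and choose an $\eta$ no worse than the average. ∎

Call $z$ *good* if, for every $x$,
$$\omega_z(x)\le\exp\Big(\varepsilon^2N/2-\sum_\mu U(s_\mu(x))\Big)\pi_z(x).$$
W.h.p. every $z$ with $u_U(z)\ge e^{-\varepsilon^2N/3}$ is good. By Lemma 2, the remaining references have total $\nu$-mass at most
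$$2^N\exp\big[-y\varepsilon^2N(\tfrac13-\tfrac18-\tfrac1{16}-o(1))\big]=o(1).$$
For good $z$, the inequalities of Jensen and Hoeffding give $|b|^2\le\log\omega_z[e^{b\cdot v}]\le\varepsilon^2N/2+|b|^2/2$. Thus
$$|b|\le\varepsilon\sqrt N. \tag{B3}$$

For good $z$, a typical $x$ has $\sum_\mu U(s_\mu(x))\le\varepsilon^2N$. At most $\varepsilon^2N$ of its margins are then below $-\sigma$, so $\sum_\mu(s_\mu(x))_-\le(\sigma+3\varepsilon)N$. Lemma 1 now gives
$$c\le a\le1,\qquad\text{where }a=\frac1N\mathbb E\langle h\cdot x\rangle. \tag{B4}$$

### 2. Susceptibilities

For $w,w'\in\{x,z,v\}$, define the positive semidefinite bilinear form
$$\chi_{ww'}=\frac1N\sum_i\mathbb E\Big[\nu\big[\operatorname{Cov}_{\omega_z}(w_i,w_i')\big]+y\operatorname{Cov}_\nu\big(\omega_z[w_i],\omega_z[w_i']\big)\Big].$$
The expression inside the expectation is the derivative of $\langle w_i\rangle$ with respect to a field coupled to $w_i'$ in the inner weight. Write $\chi=\chi_{xx}$, and note that $\chi\le y$.

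**Lemma 5.** *Let $\beta=\mathbb E\langle X_5\rangle/N$. For large $N$,*
$$\sigma^2/2\le\chi_{vv}\le C\varepsilon\chi,\qquad\chi_{zz}\le2\chi,\qquad\beta\chi=a+o(1).$$

*Proof.* Keeping only the first term of $\chi_{vv}$ and using (B3) gives
$$\chi_{vv}\ge1-(\rho+\varepsilon)^2-o(1)\ge\sigma^2/2.$$

We next use the flip identity. Equation (1) holds for $\tilde u$ with an extra factor $e^{2\eta_2\rho g_i^2z_i}$, which w.h.p. is $1+o(1)$ uniformly in $i$. A flip changes $\lambda R_r$ by at most $36\lambda_0/\sigma^2\le\varepsilon/8$. Hence $z_ib_i<-\varepsilon$ implies $\nu(z)\le e^{-y\varepsilon/4}\nu(z^i)$. Summing over $z$ gives
$$\nu(z_ib_i<-\varepsilon)\le e^{-y\varepsilon/4}.$$

For independent samples $z,z'$ from $\nu$, symmetrization gives
$$\chi_{zz}=\frac{2y}N\sum_i\mathbb E\nu^{\otimes2}[\mathbf 1_{z_i\ne z_i'}],\qquad\chi_{zv}=\frac{2y}N\sum_i\mathbb E\nu^{\otimes2}[\mathbf 1_{z_i\ne z_i'}\,z_ib_i].$$
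Since $z_ib_i\ge-2$, for $y\ge y_0$ we obtain
$$\chi_{zv}\ge-\varepsilon\chi_{zz}-4ye^{-y\varepsilon/4}-o(1)\ge-\varepsilon(\chi_{zz}+\chi_{vv}).$$
Now $x=\rho z+v$, so $\chi\ge(\rho^2-2\varepsilon)(\chi_{zz}+\chi_{vv})\ge(\chi_{zz}+\chi_{vv})/2$. It follows that
$$\chi_{vv}=\chi_{xv}-\rho\chi_{zv}\le\chi_{xv}+2\varepsilon\chi. \tag{B5}$$

Finally, we integrate by parts in the Hebb vector. It is standard Gaussian and independent of the centered patterns $\xi^\mu-h/\sqrt{|A|}$, $\mu\in A$. The count $R_r$ does not depend on it. The derivative of the inner log-weight in $h_i$ is
$$x_i\big[X_5/N+\eta_3+\eta_4\phi'(h_i)+O(\eta_5)\big].$$
By Lemma 4, the bracket equals $\beta+o(1)$ in $L^1$. Therefore
$$\frac1N\mathbb E\langle h\cdot w\rangle=\beta\chi_{xw}+o(1).$$
Taking $w=x$ gives $\beta\chi=a+o(1)$. Taking $w=v$ and using (B3) gives $\beta\chi_{xv}\le\varepsilon+o(1)$. By (B4), $\chi_{xv}\le C\varepsilon\chi$. Substituting into (B5) completes the proof. ∎

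### 3. Adding one pattern

For $w\in\{x,v\}$, let $\langle\cdot\rangle_\theta$ be the cavity system with its inner weight multiplied by $e^{\theta s(w)}$. The change in free energy is
$$\Psi_w(\theta)=\frac1y\log\nu\big[\omega_z[e^{\theta s(w)}]^y\big].$$
This function is convex, with $\Psi_w(0)=0$ and $\Psi_w'(\theta)=\langle s(w)\rangle_\theta$. The next lemma is a form of stochastic stability [15], proved directly for our two-level measure.

**Lemma 6.** *Let $\theta$ and $L>0$ be deterministic and bounded as $N\to\infty$. Each of the following is at most $e^{-L^2/2}+o(1)$:*
$$\mathbb E\langle\mathbf 1_{|s(x)-\theta\chi|>L}\rangle_\theta\quad(w=x),\qquad\mathbb P(|\Psi_x'(\theta)-\theta\chi|>L),\qquad\mathbb P(|\Psi_v'(\theta)-\theta\chi_{vv}|>\varepsilon L).$$

*Proof.* Let $\eta g\cdot w$ be the perturbation already coupled to $w$, namely $\eta_1X_1$ or $\eta_2X_2$. Integration by parts gives $\mathbb E\langle g\cdot w\rangle=\eta N\chi_{ww}$. Set
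$$\eta'=\sqrt{\eta^2+\theta^2/N},\qquad\hat g=\frac{\eta g+\theta\xi/\sqrt N}{\eta'},\qquad\tilde g=\frac{\eta\xi-\theta g/\sqrt N}{\eta'}.$$
The vectors $\hat g$ and $\tilde g$ are independent standard Gaussians. The tilted system is the cavity system with field $\eta'\hat g$, so it is independent of $\tilde g$.

Outside an exponentially unlikely event, $|\hat g|\le2\sqrt N$. Replacing $\eta'$ by $\eta$ then changes the log-weights by $O(1/\eta_0)$, and hence changes probabilities by a factor $N^{o(1)}$. Lemma 4 gives
$$\mathbb E\langle|\hat g\cdot w-\eta N\chi_{ww}|\rangle_\theta\le N^{4/5+o(1)}.$$
Inverting the rotation, we obtain
$$s(w)=\frac{\theta\,\hat g\cdot w}{\eta'N}+\frac\eta{\eta'}\frac{\tilde g\cdot w}{\sqrt N}=\theta\chi_{ww}+\frac{\tilde g\cdot w}{\sqrt N}+o(1)$$
in $L^1(\mathbb E\langle\cdot\rangle_\theta)$.

We have $|x|=\sqrt N$ and $|\langle x\rangle_\theta|\le\sqrt N$. The proof of (B3) applies to the tilted system, so $|\langle v\rangle_\theta|\le(\varepsilon+o(1))\sqrt N$. The three claims are now Gaussian tail bounds. ∎

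A large susceptibility makes a new constraint cheap.

**Lemma 7.** *For deterministic $t\in[1/y,1/2]$,*
$$\mathbb P\big(\nu[q_z^y]<e^{-6yt}\big)\le\frac3te^{-t\chi/2}+o(1). \tag{B6}$$
*If also $|\lambda|\le t$, then*
$$\mathbb E\nu^+(q_z<1-8t)\le\frac3te^{-t\chi/2}+e^{-yt}+o(1). \tag{B7}$$

*Proof.* Tilt with $w=x$, taking $L=\sqrt{t\chi}$ and $\theta=L/\chi$, so that $\theta L=t$. By Lemma 6 and Markov's inequality, outside an event of the probability stated in (B6),
$$\langle\mathbf 1_{s(x)\notin[0,2L]}\rangle_\theta\le t/2,\qquad\Psi_x(\theta)\ge\theta\Psi_x'(0)\ge-t.$$
So on a set of references of tilted mass at least $1/2$, the tilted inner measure gives $\{0\le s(x)\le2L\}$ mass at least $1-t\ge e^{-2t}$. For these references,
$$q_z\ge e^{-2\theta L}\,\omega_z\big[e^{\theta s(x)}\mathbf 1_{0\le s(x)\le2L}\big]\ge e^{-4t}\omega_z[e^{\theta s(x)}].$$
Therefore $\nu[q_z^y]\ge\frac12e^{-4yt}e^{y\Psi_x(\theta)}\ge e^{-6yt}$. This proves (B6), and (B7) follows from (B2). ∎

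The next lemma shows that $q_z$ can be close to one only if the margins are shifted away from the boundary. It is a conditional version of the second-moment argument for random projections [16].

**Lemma 8.** *Fix $r\ge0$ and put $\Gamma_r=2/\Phi(-2-2r/\sigma)$. There is a set $\mathcal G$ of configurations, depending on $z$ and on the disorder, such that under $\mathbb E\nu$,*
$$\omega_z(\mathcal G^c)\le\Gamma_r(1-q_z)+o(1),\qquad\omega_z[(s(x)-r)\mathbf 1_{\mathcal G}]\ge-o(1).$$

*Proof.* Fix the cavity disorder and a good $z$. The matrix $\omega_z[xx^T]/N$ has trace one. Let $\Pi$ project onto the span of $z$ and of the eigenvectors with eigenvalue at least $N^{-1/2}$. Its rank is at most $\sqrt N+1$. With $x^\perp=(1-\Pi)x$,
$$\omega_z^{\otimes2}\big[(x^\perp\cdot x'^\perp/N)^2\big]\le N^{-1/2}. \tag{B8}$$

A $1/2$-net, Hoeffding's inequality and the goodness of $z$ give
$$\omega_z(|\Pi v|>4\varepsilon\sqrt N)\le5^{\sqrt N+1}e^{-3\varepsilon^2N/2}.$$
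Also $|x^\perp|^2=N\sigma^2-2\rho z\cdot v-|\Pi v|^2$ and $|z\cdot v|\le\sqrt N|\Pi v|$. Hence $|x^\perp|\ge\sigma\sqrt N/2$ outside a set of mass $o(1)$.

Condition on $\Pi\xi$. Let $\mathcal G=\{x:s(\Pi x)>r\}$, and let $\mathcal B$ be the set of $x\notin\mathcal G$ with $|x^\perp|\ge\sigma\sqrt N/2$. The quantity
$$\omega_z\big(x\in\mathcal B,\ s(x^\perp)\le-r-\sigma\big)$$
has conditional mean at least $\Phi(-2-2r/\sigma)\,\omega_z(\mathcal B)$. Its conditional variance is $o(1)$ by (B8), because the covariance of two Gaussian threshold indicators is at most the absolute correlation of the Gaussians. Every $x$ counted here has $e^{-U(s(x))}\le1/2$, so the quantity is at most $2(1-q_z)$. This proves the first claim.

By (B8), $\omega_z[s(x^\perp)\mathbf 1_{\mathcal G}]$ is conditionally centered with variance $o(1)$. This proves the second. ∎

**Lemma 9.** *For large $N$, $\chi\le e^{C/p}$. Consequently $\beta\ge e^{-C/p}$.*

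*Proof.* By symmetry among the patterns of $B$,
$$\mathbb E\langle s(x)^2\rangle^+\le\mathbb E\|\Xi\|^2/|B|\le C_0.$$
Take $r=8\sqrt{C_0}$ and $t=1/(32\Gamma_r)\ge e^{-C/p}$. We may assume $\lambda_0\le t$ and $e^{-y_0t}\le1/8$.

If $q_z\ge1-8t$, Lemma 8 gives $\omega_z[s(x)_+]\ge r/2$, outside an event of probability $o(1)$. The same bound holds for $\omega_z^+$, since $\omega_z^+\ge\omega_z$ on $\{s(x)\ge0\}$. Hence $\mathbb E\nu^+(q_z\ge1-8t)\le1/4+o(1)$.

Comparing with (B7) gives $(3/t)e^{-t\chi/2}\ge1/2$. Thus $\chi\le(2/t)\log(6/t)\le e^{C/p}$. The bound on $\beta$ follows from Lemma 5 and (B4). ∎

### 4. Upper bound on the error probability

**Lemma 10.** *For large $N$, $\mathbb E\nu^+(s(z)<2\sigma)\le\delta_+/2$.*

*Proof.* The number $\Gamma=\Gamma_{3\sigma}=2/\Phi(-8)$ is an absolute constant. Set
$$\theta=\frac\sigma{4\chi_{vv}},\qquad t=\frac{\theta\sigma}{40\Gamma}.$$
Lemmas 5 and 9 give
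$$e^{-C/p}\le t\le\frac1{80\Gamma},\qquad t\chi\ge\frac{c\sigma^2}\varepsilon. \tag{B9}$$
In particular, we may assume $\lambda_0\le t$ and $y_0\ge1/t$.

Suppose that $s(z)<2\sigma$ and $q_z\ge1-8t$. Apply Lemma 8 with $r=3\sigma$, and use Jensen's inequality on $\mathcal G$. Outside an event of probability $o(1)$,
$$\log\omega_z[e^{\theta s(v)}]\ge\log(1-8\Gamma t)+\theta\big(3\sigma-\rho s(z)\big)-o(1)\ge\tfrac34\theta\sigma. \tag{B10}$$

On the other hand, convexity and Lemma 6 give
$$\Psi_v(\theta)\le\theta\Psi_v'(\theta)\le\theta\sigma/2,$$
except with probability $e^{-\sigma^2/(32\varepsilon^2)}+o(1)$. When this holds, Markov's inequality bounds the $\nu$-mass of the references satisfying (B10) by $e^{-y\theta\sigma/4}\le e^{-8yt}$. Outside the event in (B6), their $\nu^+$-mass is then at most $e^{-yt}$, by (B2).

The references with $q_z<1-8t$ are covered by (B7). Altogether,
$$\mathbb E\nu^+(s(z)<2\sigma)\le\frac6te^{-t\chi/2}+e^{-\sigma^2/(32\varepsilon^2)}+2e^{-yt}+o(1).$$
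By (B9), for $y\ge y_0$ this is at most $\exp(-c\sigma^2/\varepsilon)$. Since $\kappa'>\kappa$, it is at most $\delta_+/2$ for small $p$. ∎

### 5. Lower bound on the error probability

By Lemma 9, we can fix $T=e^{C/p}$ so that $T\beta\ge\log(4/p)$. This is not circular, because the constants in Lemma 9 do not depend on $T$.

**Lemma 11.** *Let $f_i=a(1+p)\phi(h_i)-h_i$. With probability $1-o(1)$ under $\mathbb E\langle\cdot\rangle$,*
$$f\cdot x>0,\qquad f\cdot z\le-apN/2,\qquad|f|^2\le10e^{T^2}N.$$

*Proof.* We first show that
$$\mathbb E\langle X_4\rangle\ge(1-p/2)N. \tag{B11}$$
By symmetry among the sites and the Gaussian shift formula, $\mathbb E\langle X_4\rangle/N$ is the expectation of $\langle x_1\rangle$ after $h_1$ is shifted by $T$. This shift adds $Tx_1X_5/N+o(1)$ to the inner log-weight. The variable $X_5/N$ is bounded and concentrates at $\beta$. Up to an error $o(1)$, the shift therefore acts as the tilt $e^{T\beta x_1}$.

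Before the tilt, $m_1\le-1+p$ implies $|b_1|\ge p$. By (B3), such references have expected mass at most $\varepsilon^2/p^2+o(1)$. The tilt reweights each reference by
$$(\cosh T\beta+m_1\sinh T\beta)^y.$$
This is increasing in $m_1$, so it cannot increase the mass of those references. For every other reference, the new magnetization $m_1'$ satisfies
$$\frac{1-m_1'}{1+m_1'}=e^{-2T\beta}\,\frac{1-m_1}{1+m_1}\le\frac p8.$$
Thus $m_1'\ge1-p/4$, and (B11) follows.

Lemma 4 and (B11) now give
$$f\cdot x=a(1+p)X_4-X_3\ge aN\big[(1+p)(1-p/2)-1\big]-o(N)>0.$$
Lemma 4 and (B3) give
$$\rho\,h\cdot z=\omega_z[X_3]-h\cdot b\ge(a-\varepsilon-o(1))N.$$
We also have $\sum_i\phi(h_i)=N+o(N)$ and $1/\rho\ge1+2p$. Therefore
$$f\cdot z/N\le a(1+p)-(a-\varepsilon)(1+2p)+o(1)\le-ap/2.$$
The norm bound follows from $\mathbb E\phi(h_1)^2=e^{T^2}$ and the law of large numbers. ∎

**Lemma 12.** *If the constant in $\delta_-$ is large enough, then $\mathbb E\nu^+(s(z)\le-1)\ge2\delta_-$ for large $N$.*

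*Proof.* Lemma 5 shows that $\chi$ is large and that $\chi_{vv}\le\chi$. By Lemma 6, convexity, and (B6) with $t=1/2$, the following hold with probability at least $0.9$:
$$\Psi_x(1)\le\chi+3,\qquad\Psi_v(-1)\le\chi+3,\qquad\nu[q_z^y]\ge e^{-3y}.$$
Since $\rho s(z)=s(m)-s(b)$, the inequalities of Cauchy–Schwarz and Jensen give
$$\nu[e^{y\rho s(z)/2}]\le e^{y(\Psi_x(1)+\Psi_v(-1))/2}\le e^{y(\chi+3)}.$$
Hence $\nu(s(z)>4\chi)\le e^{-5y}$ on the same event.

Now replace $\xi$ by $\xi+\ell f/\sqrt N$, where
$$\ell=\frac{2(4\chi+1)}{ap}\le e^{C/p}.$$
By Lemma 11, outside a set of mass $o(1)$, this increases $s(x)$ and decreases $s(z)$ by at least $4\chi+1$. Since $U$ is non-increasing, after the shift we have
$$\nu[q_z^y]\ge e^{-3y}-o(1),\qquad\nu(s(z)>-1)\le e^{-5y}+o(1).$$
By (B2), the event
$$\mathcal E=\big\{\nu^+(s(z)\le-1)\ge1/2,\ \ |f|^2\le10e^{T^2}N\big\}$$
therefore has probability at least $1/2$ under the shifted law.

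The vector $f$ is independent of $\xi$. Given $f$, the likelihood ratio of the shift has second moment $\exp(\ell^2|f|^2/N)$. Cauchy–Schwarz gives, under the original law,
$$\mathbb P(\mathcal E)\ge\tfrac14\exp(-10\ell^2e^{T^2}).$$
Since $\ell,T\le e^{C/p}$, the lemma follows. ∎

### 6. Energy density and external entropy of the optimal references

*Proof of Theorem 1.* The free energy $G^+$ is convex in $\lambda$. With $\eta$ held fixed,
$$G^+(\lambda)-G^+(0)\le\lambda\,\nu^+[R_r],$$
where $\nu^+$ is taken at $\lambda$. Apply this once with $(\lambda,r)=(\lambda_0,\sigma)$ and once with $(\lambda,r)=(-\lambda_0,-2\sigma)$. By (B1) and symmetry among the patterns of $B$, Lemmas 10 and 12 bound the expected right-hand sides.

Removing the perturbation costs $o(N)$. Replacing the free energies by maxima costs at most $N/y$. Since $\lambda_0$ and $\delta_\pm$ do not depend on $y$, we may let $y\to\infty$ after $N\to\infty$. This gives
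$$\mathbb E\max_z[\log u_U+\lambda_0H_\sigma^B]\le\mathbb E\max_z\log u_U+\tfrac12\lambda_0\delta_+|B|+o(N),$$
$$\mathbb E\max_z[\log u_U-\lambda_0H_{-\sigma}^B]\le\mathbb E\max_z\log u_U-2\lambda_0\delta_-|B|+o(N).$$
The same inequalities hold with $A$ and $B$ exchanged.

Choose smooth functions with
$$\mathbf 1_{s<0}\le V_+(s)\le\mathbf 1_{s<\sigma},\qquad\mathbf 1_{s<-\sigma}\le V_-(s)\le\mathbf 1_{s<0}.$$
Averaging the inequalities for the two halves yields
$$\mathbb EG_\infty^U(\tfrac12\lambda_0V_+)\le\mathbb EG_\infty^U(0)+\tfrac14\lambda_0\delta_+M+o(N),$$
$$\mathbb EG_\infty^U(-\tfrac12\lambda_0V_-)\le\mathbb EG_\infty^U(0)-\lambda_0\delta_-M+o(N).$$
The constants do not depend on $n$, so Lemma 3 transfers both bounds to hard constraints and to either pattern law. W.h.p., for every $z$,
$$\log u(z)+\tfrac12\lambda_0H(z)\le\max\log u+\tfrac12\lambda_0\delta_+M,$$
$$\log u(z)-\tfrac12\lambda_0H(z)\le\max\log u-\tfrac12\lambda_0\delta_-M.$$
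Since $\max\log u-\log u(z)=N\Delta(z)$ and $\lambda_0=e^{-C/p}$, this proves part 1, and hence part 2.

For part 3, take $\lambda=0$. The Gibbs variational identity gives $G\le\max\log\tilde u+\operatorname{Ent}(\nu)/y$, where $\operatorname{Ent}$ is the Shannon entropy. The entropy of a $\pm1$ variable is at most its standard deviation. Subadditivity, together with Lemmas 5 and 9, therefore gives
$$\mathbb E\operatorname{Ent}(\nu)\le N\sqrt{\chi_{zz}/y}\le Ne^{C/p}y^{-1/2}.$$
Restoring the omitted pattern and removing the perturbation, we obtain
$$\mathbb E\big[G_y^U(0)-G_\infty^U(0)\big]\le Ne^{C/p}y^{-3/2}+o(N).$$
By Lemma 3, for every fixed $y\ge y_0$, w.h.p.
$$\sum_ze^{-yN\Delta(z)}\le\exp\big(2Ne^{C/p}y^{-1/2}\big).$$
Hence
$$\frac1N\log\#\{z:\Delta(z)\le\Delta_N\}\le2e^{C/p}y^{-1/2}+y\Delta_N.$$
Letting $N\to\infty$ and then $y\to\infty$ proves part 3. ∎
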